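\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CompOrd}{\mathsf{CompOrd}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Cleq}{\mathrm{C}_{\leq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sq}[1]{\mathbf{#1}}

\title[The dual of compact ordered spaces]{A short proof that the dual of compact ordered spaces is a variety}
\author{Claude}
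\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abbadini's theorem that the category of compact ordered spaces is dually equivalent to a variety of algebras whose operations have at most countable arity. The variety is defined by explicit equations: its members are distributive lattices with unary operations and one infinitary operation. Beyond basic topology, the proof needs only Nachbin's separation theorem and the prime filter theorem. A coding argument then gives a presentation with four operation symbols and four equations.
\end{abstract}

\maketitle

\section*{Introduction}

The dualities of Stone \cite{Sto36} and Priestley \cite{Pri70} describe two categories of zero-dimensional spaces by operations and equations. For compact Hausdorff spaces such a description exists once infinitary operations are allowed \cite{Dus69}. Isbell \cite{Isb82} found generating operations, and Marra and Reggio \cite{MR17} found finitely many axioms. Hofmann, Neves and Nora \cite{HNN18} showed that the category $\CompOrd$ of compact ordered spaces is dual to a quasivariety, and asked whether it is dual to a variety. Abbadini \cite{Abb19} answered the question with the following result, which is also the main theorem of his thesis \cite{Thesis}.

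\begin{theorem*}
$\CompOrd$ is dually equivalent to a variety of algebras whose primitive operations have at most countable arity.
\end{theorem*}

Two kinds of proof are known. The algebraic ones, in \cite{Abb19} and \cite[Chapters~4--7]{Thesis}, axiomatise truncated addition and analyse the subdirectly irreducible models. The thesis obtains a finite axiomatisation in this way.

The shortest proof we know of is the categorical one of Abbadini and Reggio \cite{AR20}, reproduced in \cite[Chapter~2]{Thesis}. It combines the categorical characterisation of varieties with Nachbin's extension theorem. It then describes quotients and pushouts in $\CompOrd$, translates equivalence corelations on $X$ into preorders on $X+X$, and proves them effective by Zorn's lemma. The bound on the arity is a separate step, and no axioms are produced. Abbadini and Hofmann \cite{AH25,AH26} have since extended this method to metric compact Hausdorff spaces.

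Our proof needs neither addition nor corelations. Apart from the lattice operations and one limit operation, we use only \emph{unary} operations, and these distribute over joins and meets. As a result, each prime filter of the underlying lattice directly yields a homomorphism into $[0,1]$. The tool is one compactness argument (Lemma~\ref{l:local}), which also identifies the points of a space with the homomorphisms on its algebra of functions. The theorem is proved in Sections~\ref{s:algebras}--\ref{s:main}. In Section~\ref{s:finite} we deduce that a finite axiomatisation exists.

Several ingredients come from earlier work. The general plan, which is to embed an algebra in a power of $[0,1]$ and apply a Stone--Weierstrass theorem, is that of \cite{MR17,Abb19}; see also \cite{AMS26}. Our limit operation and its two axioms are one-sided variants of those in \cite[Chapter~6]{Thesis}, with precursors in \cite{Isb82,HNN18,Abb19}. The concluding chapter of \cite{Thesis} suggests trading addition for unary affine maps of $[-\infty,+\infty]$, and we carry out a version of this suggestion on $[0,1]$. The idea that a prime filter of a lattice of functions is located at a point is Kaplansky's \cite{Kap47}. The approximation argument in Proposition~\ref{p:SW} is Stone's \cite{Sto48}. Our contribution is the choice of axioms, the proof of Proposition~\ref{p:separation}, and the coding in Section~\ref{s:finite}.

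\section{Background}

A \emph{compact ordered space} is a compact space $X$ with a partial order that is closed in $X\times X$; such a space is Hausdorff. The morphisms of $\CompOrd$ are the order-preserving continuous maps. We write $I$ for $[0,1]$ and $\Cleq(X)$ for the set of morphisms $X\to I$. Powers of $I$ carry the product topology and the product order.

A \emph{variety} is the class of models of a set of equations, in a signature whose operations may be infinitary. Our signatures are sets, so free algebras exist \cite{Slo59}, as the definition in \cite{Thesis} requires. We use two classical results.

\begin{theorem}[{Nachbin \cite[Chapter~I, Theorems~1 and~4]{Nac65}}]\label{t:Nachbin}
If $x\not\leq y$ in a compact ordered space $X$, then $f(x)>f(y)$ for some $f\in\Cleq(X)$.
\end{theorem}

\begin{theorem}[{Prime filter theorem; see \cite[Chapter~10]{DP02}}]\label{t:prime}
If $a\not\leq b$ in a bounded distributive lattice $L$, then there is a bounded lattice homomorphism $p\colon L\to\{0,1\}$ with $p(a)=1$ and $p(b)=0$.
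\end{theorem}

\section{The algebras}\label{s:algebras}

Let $U$ be the set of order-preserving continuous maps $I\to I$ that consist of finitely many affine pieces with rational coefficients. This set is countable and is closed under composition and under pointwise $\vee$ and $\wedge$. It contains the identity $\id$ and, for each rational $q\in I$, the constant map $\underline{q}$ and the maps
\[
x\oplus q=\min\{x+q,1\},\qquad x\ominus q=\max\{x-q,0\}.
\]
We call an $I$-valued function on a space \emph{flat at $t$} if it is identically $0$ or identically $1$ on a neighbourhood of $t$.

\begin{remark}\label{r:ramp}
Let $F\subseteq I$ be finite and let $s<s'$ be in $F$. Choose rationals $q<r$ with $[q,r]\subseteq(s,s')\setminus F$. Let $\rho\in U$ be $0$ on $[0,q]$, affine on $[q,r]$, and $1$ on $[r,1]$. Then $\rho$ is flat at each point of $F$, with $\rho(s)=0$ and $\rho(s')=1$. Hence two elements of $F$ are equal if they have the same image under every $\rho\in U$ that is flat at each point of $F$.
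\end{remark}

For a sequence $\sq{x}=(x_1,x_2,\dots)$ in $I$ and $n\geq1$, set
\[
\lambda_n(\sq{x})=\bigvee_{k=1}^{n}\Bigl((x_1\wedge\dots\wedge x_k)\ominus\tfrac1k\Bigr),
\qquad
\lambda(\sq{x})=\sup_{n}\lambda_n(\sq{x}).
\]

\begin{lemma}\label{l:lambda}
\leavevmode
\begin{enumerate}
\item For all $n$, we have $\lambda_n\leq\lambda\leq\lambda_n+\frac1n$. Hence $\lambda$ is order-preserving and continuous.
\item If $t\in I$ and $t\leq x_n\leq t+\frac1n$ for all $n$, then $\lambda(\sq{x})=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k>n$, the $k$-th joinand is at most $x_1\wedge\dots\wedge x_n$, which is at most $\lambda_n(\sq{x})+\frac1n$. So $\lambda$ is the uniform limit of the order-preserving continuous maps $\lambda_n$.

(2) The $k$-th joinand lies between $t-\frac1k$ and $t$.
\end{proof}

Let $\Sigma$ be the signature consisting of $\vee,\wedge,0,1$, a unary symbol for each $u\in U$, and a symbol $\lambda$ of countably infinite arity. Each $\lambda_n$ is a $\Sigma$-term not involving $\lambda$. As usual, $s\leq t$ abbreviates the equation $s\wedge t=s$.

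\begin{definition}\label{d:V}
The variety $\V$ consists of the $\Sigma$-algebras satisfying the following equations, for all $u,v\in U$, all rational $q\in I$ and all $n\geq1$.
\begin{enumerate}[label=A\arabic*., ref=A\arabic*, itemsep=2pt]
\item\label{A1} The axioms of bounded distributive lattices.
\item\label{A2} $u(x\vee y)=u(x)\vee u(y)$ and $u(x\wedge y)=u(x)\wedge u(y)$.
\item\label{A3} $(u\vee v)(x)=u(x)\vee v(x)$, \ $(u\wedge v)(x)=u(x)\wedge v(x)$, \ $(u\circ v)(x)=u(v(x))$.
\item\label{A4} $\id(x)=x$, \ $\underline{0}(x)=0$, \ $\underline{1}(x)=1$, \ $\underline{q}(x)=\underline{q}(y)$.
\item\label{A5} $\lambda_n(\sq{x})\leq\lambda(\sq{x})\leq\lambda_n(\sq{x})\oplus\frac1n$.
\item\label{A6} $\lambda(w_1,w_2,\dots)=x$, where $w_k$ is the term $x\vee\bigl(y\wedge(x\oplus\frac1k)\bigr)$.
\end{enumerate}
\end{definition}

The interval $I$ belongs to $\V$: axioms \ref{A1}--\ref{A4} are clear, and \ref{A5} and \ref{A6} follow from the two parts of Lemma~\ref{l:lambda}. All operations of $I$ are order-preserving and continuous. Thus, for every compact ordered space $X$, the set $\Cleq(X)$ is a subalgebra of $I^X$, and so it belongs to $\V$.

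\section{Homomorphisms into the unit interval}

\begin{lemma}\label{l:local}
Let $X$ be a compact space, let $L$ be a sublattice of $I^X$ containing $0$ and $1$, and let $p\colon L\to\{0,1\}$ be a bounded lattice homomorphism. Then there is $t\in X$ such that, for all $f,g\in L$,
\[
f\leq g\text{ near }t\quad\Longrightarrow\quad p(f)\leq p(g).
\]
In particular, $p(f)=f(t)$ whenever $f\in L$ is flat at $t$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, $X$ is covered by finitely many sets $N_i$, each admitting $f_i,g_i\in L$ with $f_i\leq g_i$ on $N_i$, $p(f_i)=1$ and $p(g_i)=0$. Then $\bigwedge_i f_i\leq\bigvee_i g_i$ on all of $X$, and applying $p$ gives $1\leq0$. For the last assertion, compare $f$ with $0$ or with $1$.
\end{proof}

\begin{proposition}\label{p:evaluation}
For a compact ordered space $X$, every homomorphism $\phi\colon\Cleq(X)\to I$ is the evaluation at a point of $X$.
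\end{proposition}

\begin{proof}
Set $p(f)=1$ if $\phi(f)>0$, and $p(f)=0$ otherwise. This is a bounded lattice homomorphism; let $t$ be given by Lemma~\ref{l:local}. Let $f\in\Cleq(X)$, and let $\rho\in U$ be flat at $f(t)$ and at $\phi(f)$. Then $\rho\circ f$ is flat at $t$, and $\phi(\rho\circ f)=\rho(\phi(f))\in\{0,1\}$. Hence
\[
\rho(f(t))=p(\rho\circ f)=\rho(\phi(f)).
\]
By Remark~\ref{r:ramp}, $f(t)=\phi(f)$.
\end{proof}

\begin{proposition}\label{p:separation}
Let $A\in\V$ and $a,b\in A$. If $\phi(a)\leq\phi(b)$ for every homomorphism $\phi\colon A\to I$, then $a\leq b$.
\end{proposition}

\begin{proof}
Let $p\colon A\to\{0,1\}$ be a bounded lattice homomorphism. For each $c\in A$, the map $u\mapsto p(u(c))$ is a bounded lattice homomorphism $U\to\{0,1\}$, by \ref{A3} and \ref{A4}. Lemma~\ref{l:local}, with $X=I$ and $L=U$, lets us choose $\phi(c)\in I$ such that, for all $u,v\in U$,
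\begin{align}
p(u(c))&\leq p(v(c))&&\text{if $u\leq v$ near $\phi(c)$,}\label{e:germ}\\
p(u(c))&=u(\phi(c))&&\text{if $u$ is flat at $\phi(c)$.}\label{e:flat}
\end{align}

We claim that $\phi\colon A\to I$ is a homomorphism. If $\rho\in U$ is flat at $\phi(c)$, $\phi(c')$ and $\phi(c\vee c')$, then \eqref{e:flat} and \ref{A2} give
\[
\rho(\phi(c\vee c'))=p(\rho(c\vee c'))=p(\rho(c))\vee p(\rho(c'))=\rho\bigl(\phi(c)\vee\phi(c')\bigr).
\]
By Remark~\ref{r:ramp}, $\phi$ preserves $\vee$. The same argument applies to $\wedge$. Next, let $u\in U$, and let $\rho\in U$ be flat at $\phi(u(c))$ and at $u(\phi(c))$. Then $\rho\circ u$ is flat at $\phi(c)$, so \eqref{e:flat} and \ref{A3} give
\[
\rho(\phi(u(c)))=p(\rho(u(c)))=p((\rho\circ u)(c))=\rho(u(\phi(c))).
\]
By Remark~\ref{r:ramp} again, $\phi$ preserves $u$. By \ref{A4}, it therefore preserves $0$ and $1$. Finally, applying $\phi$ to \ref{A5} shows that $\phi(\lambda(c_1,c_2,\dots))$ is within $\frac1n$ of $\lambda_n(\phi(c_1),\phi(c_2),\dots)$ for every $n$. So $\phi$ preserves $\lambda$, and the claim is proved.

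By hypothesis, then, $\phi(a)\leq\phi(b)$. Given $n\geq1$, choose a rational $r$ with $\phi(b)<r<\phi(b)+\frac1n$, and set $q=\min\{r,1\}$. For $x\in I$ near $\phi(a)$ we have $x\leq q$, and for $x\in I$ near $\phi(b)$ we have $q\leq x\oplus\frac1n$. By \eqref{e:germ} and \ref{A4},
\[
p(a)\leq p(\underline{q}(a))=p(\underline{q}(b))\leq p\bigl(b\oplus\tfrac1n\bigr).
\]
Since $p$ was arbitrary, Theorem~\ref{t:prime} gives $a\leq b\oplus\frac1n$ for all $n$.

Now \ref{A6} with $x=b$ and $y=a$ reads $\lambda(a\vee b,a\vee b,\dots)=b$. With $x=y=a\vee b$, it reads $\lambda(a\vee b,a\vee b,\dots)=a\vee b$. Hence $a\leq b$.
\end{proof}

\section{Main result: the duality}\label{s:main}

The remaining ingredient is an ordered Stone--Weierstrass theorem.

\begin{proposition}\label{p:SW}
Let $X$ be a compact ordered space and $B$ a subalgebra of $\Cleq(X)$. Suppose that, whenever $x\not\leq y$, some $b\in B$ satisfies $b(x)>b(y)$. Then $B=\Cleq(X)$.
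\end{proposition}

\begin{proof}
Let $f\in\Cleq(X)$ and $n\geq1$, and set $\eps=\frac1{2n}$. For all $x,y\in X$ there is $b_{xy}\in B$ with
\[
b_{xy}(x)>f(x)-\eps\qquad\text{and}\qquad b_{xy}(y)<f(y)+\eps.
\]
Indeed, if $x\leq y$, take a rational constant close to $f(x)$. If $x\not\leq y$, the hypothesis and Remark~\ref{r:ramp} give an element $\rho\circ b$ of $B$ with value $1$ at $x$ and $0$ at $y$.

For fixed $x$, the open sets $\{b_{xy}<f+\eps\}$ cover $X$. So a finite meet $b_x$ of the $b_{xy}$ satisfies $b_x<f+\eps$ on $X$ and $b_x(x)>f(x)-\eps$. The open sets $\{b_x>f-\eps\}$ also cover $X$, so a finite join $g$ of the $b_x$ satisfies $f-\eps<g<f+\eps$ on $X$. Thus $g_n=g\oplus\eps$ belongs to $B$ and satisfies $f\leq g_n\leq f+\frac1n$. By Lemma~\ref{l:lambda}(2), $f=\lambda(g_1,g_2,\dots)\in B$.
\end{proof}

\begin{theorem}\label{t:main}
The category $\CompOrd$ is dually equivalent to the variety $\V$, whose primitive operations have at most countable arity.
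\end{theorem}

\begin{proof}
For $A\in\V$, the set $\hom(A,I)$ is closed in $I^A$, because the operations of $I$ are continuous. It is therefore a compact ordered space. The assignments $\Cleq(-)$ and $\hom(-,I)$ are contravariant functors, acting on morphisms by precomposition. The evaluation maps
\[
X\longrightarrow\hom(\Cleq(X),I),\qquad A\longrightarrow\Cleq(\hom(A,I))
\]
are natural, and are morphisms of $\CompOrd$ and of $\V$, respectively.

The first map reflects the order by Theorem~\ref{t:Nachbin}, so it is injective. It is surjective by Proposition~\ref{p:evaluation}. A continuous bijection between compact Hausdorff spaces is a homeomorphism, so this map is an isomorphism.

The second map is injective by Proposition~\ref{p:separation}. Since $\hom(A,I)$ is ordered pointwise, its image satisfies the hypothesis of Proposition~\ref{p:SW}. So it is surjective, and hence an isomorphism.
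\end{proof}

\section{Finite equational axiomatisation}\label{s:finite}

The signature and the axioms of $\V$ are countable. We reduce both to finite sets by means of a term that can select any entry of a sequence.

\begin{theorem}\label{t:finite}
The category $\CompOrd$ is dually equivalent to a variety defined by four equations, in a signature with two constants, one unary operation and one operation of countably infinite arity.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{t:main}, each member of $\V$ embeds in a power of $I$. So every equation true in $I$ holds in $\V$. For $\sq{y}=(y_0,y_1,\dots)$ and $\sq{z}=(z_0,z_1,\dots)$, define the $\Sigma$-term
\[
\sigma(\sq{y},\sq{z})=\lambda(m_1,m_2,\dots),\qquad\text{where}\quad
m_n=2^{-n}\vee\bigvee_{k<n}2^{-k}(y_k\wedge z_k).
\]
Here the constants and the scalings are provided by $U$. By Lemma~\ref{l:lambda}(2), the value of this term in $I$ is $\sup_{k\geq0}2^{-k}(y_k\wedge z_k)$.

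\emph{Finitely many equations.} Let $d\in U$ be the map $x\mapsto\min\{2x,1\}$. For $n\geq0$, let $\sq{e}_n$ be the sequence with $1$ in position $n$ and $0$ elsewhere. List the equations \ref{A1}--\ref{A6} as $s_n=t_n$ $(n\geq0)$, in variables other than the $y_k$. The following equations hold in $I$, hence in $\V$.
\begin{enumerate}[label=F\arabic*., ref=F\arabic*, itemsep=2pt]
\item\label{F1} $\sigma(\sq{e}_0,\sq{z})=z_0$.
\item\label{F2} $d\bigl(\sigma((0,y_0,y_1,\dots),\sq{z})\bigr)=\sigma(\sq{y},(z_1,z_2,\dots))$.
\item\label{F3} $\sigma(\sq{y},(s_0,s_1,\dots))=\sigma(\sq{y},(t_0,t_1,\dots))$.
\end{enumerate}
By induction on $n$, equations \ref{F1} and \ref{F2} imply
\begin{equation}\label{e:select}
d^n(\sigma(\sq{e}_n,\sq{z}))=z_n.
\end{equation}
Substituting $\sq{e}_n$ for $\sq{y}$ in \ref{F3} and applying $d^n$ then gives $s_n=t_n$. Thus \ref{F1}--\ref{F3} define $\V$.

\emph{Finitely many symbols.} List $\Sigma$ as $\omega_0,\omega_1,\dots$, and write $\omega_n(\sq{x})$ for $\omega_n$ applied to the initial segment of $\sq{x}$ of the appropriate length. Set
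\[
\tau(\sq{y},\sq{x})=\sigma\bigl(\sq{y},(\omega_0(\sq{x}),\omega_1(\sq{x}),\dots)\bigr).
\]
By \eqref{e:select}, $\V$ satisfies $\omega_n(\sq{x})=d^n(\tau(\sq{e}_n,\sq{x}))$. Let $T$ be a new symbol with the same arguments as $\tau$. For a $\Sigma$-term $s$, let $s^*$ be the $\{0,1,d,T\}$-term obtained by recursively replacing each $\omega_n\notin\{0,1,d\}$ with $d^n(T(\sq{e}_n,-))$, padding finite argument lists with zeros. Let $\W$ be the variety defined by the starred versions of \ref{F1}--\ref{F3} and by
\[
T(\sq{y},\sq{x})=\tau(\sq{y},\sq{x})^*.
\]

Given a member of $\V$, interpret $T$ as $\tau$. Then each $s^*$ has the same interpretation as $s$, so we obtain a member of $\W$ from which the original operations can be recovered. Given a member of $\W$, interpret each $\omega_n$ as $\omega_n(\sq{x})^*$. Then \ref{F1}--\ref{F3} hold, so we obtain a member of $\V$, in which $\tau$ is the original $T$ by the fourth equation. These constructions are mutually inverse. They are given by terms, so they preserve homomorphisms. Hence $\W$ and $\V$ are isomorphic categories, and Theorem~\ref{t:main} applies.
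\end{proof}

\section{Conclusions}

Theorems~\ref{t:main} and~\ref{t:finite} recover the main theorem of \cite{Thesis}, together with the existence of an explicit and of a finite equational axiomatisation. Our axioms differ from those of \cite{Thesis}, and we do not reprove the results there on MV-monoidal algebras. Both finite axiomatisations involve infinite terms. Ours is an encoding of Definition~\ref{d:V}: it is quicker to justify than that of \cite[Chapter~7]{Thesis}, but less readable.

The bound on the arity is optimal, and we recall the reason from \cite{MR17,AR20}. If $\CompOrd$ were dual to a finitary variety, then $I$ would be a codirected limit of finitely copresentable spaces. Such a space $X$ is finite. Indeed, the Stone--\v{C}ech compactification of its underlying set, ordered by equality, is a codirected limit of finite discrete spaces, and the canonical surjection onto $X$ must factor through one of them. But a limit of finite discrete spaces is totally disconnected, and $I$ is not. Stronger negative results are proved in \cite[Chapter~3]{Thesis}.

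\end{document}
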